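\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\begin{document}
\title{{\bf{\Large Inhomogeneous emergent universes with particle production}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\noindent Emergent universes with no spacetime symmetry are constructed as solutions of the full Einstein equations with irreversible particle production. The equation of state and the creation rate per particle may be any smooth functions for which the enthalpy is positive at low density and the rate is positive at zero density and expansion. Every smooth positive function on a flat three-torus, however large its contrast, is shown to be the density profile in the infinite past of an asymptotically static, past geodesically complete solution. The profile fixes the solution to all orders in its asymptotic expansion. The known FRW solutions are therefore the constant members of a family labelled by a free function of three variables. For a linear equation of state and a rate linear in the expansion, profiles close to a constant give any prescribed amount of inflation. The nonlinear equation of state that yields the same FRW scale factor admits only constant profiles.}
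\end{abstract}
\vskip 1cm

\section{Introduction}

An ideal fluid conserves both particle number and entropy, so it cannot explain where either came from. Prigogine et al.\ \cite{prigogine} proposed to treat the universe as an open thermodynamic system in which the gravitational field creates particles. The creation enters Einstein's equations as a negative pressure. Calv\~ao, Lima and Waga \cite{clw} gave the proposal a covariant form.

A separate line of work seeks to remove the initial singularity. In an emergent universe the spacetime is nearly static as $t\to-\infty$ and later inflates. The early models were closed \cite{harrison,ellis}, and flat ones were obtained in \cite{mukherjee} from the equation of state (EOS) $p=A\rho-B\rho^{1/2}$. The two ideas were joined by Chakraborty \cite{chakraborty} and by Gangopadhyay, Saha and Mukherjee \cite{gsm}. The latter found flat FRW emergent universes for this nonlinear EOS, and also for $p=A\rho$ with the creation rate $\psi=3n(\zeta+\alpha H)$. Later work added a chemical potential \cite{ghosh}, second order thermodynamics \cite{second} and power law rates \cite{general}, again in FRW spacetime.

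Much less is known when the symmetry is relaxed. Homogeneous anisotropic models with prescribed scale factors, and a separable Lema\^itre--Tolman--Bondi model, were examined in \cite{mukerji}. The closest result with particle production is due to Bhattacharya and Chakraborty \cite{bhattacharya}. Their spacetime is spherically symmetric. The particle-creating fluid in it is still homogeneous, and the inhomogeneity is carried by a second fluid. There is also a reason to suspect that symmetry is essential. In a Bianchi I universe with isotropic pressure the shear scales as the inverse volume, so it cannot die out in a static past. The Friedmann constraint with $\rho\geq0$ then forces it to vanish identically.

In this paper we show that no symmetry is needed, and we determine how many emergent universes there are. For a general class of creation laws, which contains the linear law of \cite{gsm}, the density profile in the infinite past can be prescribed freely, and it fixes everything else to all orders. To our knowledge these are the first emergent universes with particle production that have no Killing vector.

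The creation pressure depends on the expansion of the fluid. The equations are therefore not hyperbolic, as in other first order dissipative theories \cite{hiscock}, and the usual existence theory does not apply. We construct a formal series and then correct it to a true solution, a strategy known from the study of cosmological singularities \cite{kr,fl}. The correction uses Friedrichs' symmetric positive systems \cite{friedrichs}, whose nonlinear theory is developed in \cite{moser,tso}, and a Galerkin argument of the kind given by Kato and Lai \cite{katolai}. What makes this possible is that the creation pressure has the right sign to control the non-hyperbolic part of the system, although this control degenerates as $t\to-\infty$.

Section 2 contains the construction and the properties of the solutions, and section 3 the conclusions. One lemma is proved in an appendix.

\section{Emergent universes without symmetry}

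\noindent We use the signature $(-+++)$ and set $8\pi G=1$. The covariant equations for adiabatic matter creation are \cite{prigogine,clw}
\begin{gather}
G_{\mu\nu}=(\rho+P)u_\mu u_\nu+Pg_{\mu\nu},\qquad P=p-p_c, \label{e1}\\
\nabla_\mu(nu^\mu)=\psi=n\Gamma,\qquad p_c=\frac{(\rho+p)\Gamma}{\theta},\qquad \theta=\nabla_\mu u^\mu . \label{e2}
\end{gather}
In FRW spacetime $\theta=3H$, and these are the equations of \cite{gsm}. An overdot will denote $u^\mu\nabla_\mu$. Energy conservation gives $\dot\rho=(\rho+p)(\Gamma-\theta)$. Hence $n=\exp\int d\rho/(\rho+p)$ solves the balance equation, and we need not consider $n$ further.

We assume only that $p(\rho)$ and $\Gamma(\rho,\theta)$ are smooth near the origin, with
\begin{equation}
p(0)=0,\qquad 1+p'(0)>0,\qquad \Gamma(0,0)>0. \label{hyp}
\end{equation}
Put
\begin{equation*}
\kappa=\tfrac12\,[1+p'(0)]\,\Gamma(0,0),\qquad \eps=e^{\kappa t}.
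\end{equation*}
The main example is the linear law of \cite{gsm},
\begin{equation}
p=A\rho,\qquad \Gamma=3\zeta+\alpha\theta,\qquad A>-1,\quad \zeta>0,\quad 0\leq\alpha<1. \label{law}
\end{equation}
Its FRW solution in proper time $\tau$, normalised so that $a\to1$ and $\rho e^{-2\kappa\tau}\to1$ in the past, is
\begin{equation}
a(\tau)=\Big\{1+\frac{\sqrt3\,\gamma}{2\kappa}\,e^{\kappa\tau}\Big\}^{2/(3\gamma)},\qquad \gamma=(1+A)(1-\alpha). \label{frw}
\end{equation}

Our spacetimes have the form $(-\infty,T)\times\mathbb{T}^3$, where $\mathbb{T}^3$ is any flat torus. We write $\eta$ for the Minkowski metric, $\Delta$ for the flat Laplacian and $\av{\cdot}$ for the average over the torus. A quantity is $O_k(\eps^m)$ if it and its $(t,x)$ derivatives up to order $k$ are bounded by a constant times $\eps^m$. The index is dropped when its value is unimportant. We call a solution \emph{emergent of class $k$ with profile $f$} if
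\begin{equation}
g=\eta+O_k(\eps),\quad u^i=O_k(\eps),\quad \eps^{-2}\rho=f+O_k(\eps),\quad \eps^{-1}\theta=\theta_0+O_k(\eps), \label{def}
\end{equation}
where $f$ and $\theta_0$ are smooth positive functions on $\mathbb{T}^3$. These are the rates of the solution (\ref{frw}), for which $f=1$.

\begin{theorem}
Assume (\ref{hyp}), and let $f$ be any smooth positive function on $\mathbb{T}^3$.

(i) For every $k\geq4$ there are a time $T$ and an emergent solution of eqs.~(\ref{e1}, \ref{e2}) on $t<T$, of class $k$ and with profile $f$. All its causal geodesics are past complete.

(ii) The profile determines a formal power series in $\eps$ for $g,u,\rho,\theta$ with the following property. For every $N$, each emergent solution with profile $f$ and of sufficiently high class, depending on $N$, agrees with this series in wave coordinates up to $O_2(\eps^{N+1})$. In particular $\theta_0=f\sqrt{3/\av{f}}$.
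\end{theorem}

\begin{theorem}
Consider the law (\ref{law}), and fix $k\geq4$ and a proper time $\tau_1$. For every $f$ in a $C^\infty$ neighbourhood of $1$, the solution in Theorem 1(i) can be chosen to exist up to the wave coordinate time at which (\ref{frw}) reaches $\tau_1$. It has $\theta>0$ and $\dot\theta>0$ everywhere. As $f\to1$, the number of e-folds along each flow line tends uniformly to $\ln a(\tau_1)$.
\end{theorem}

Since $\tau_1$ is arbitrary, the inflationary stage can be made as long as desired.

\medskip
\noindent{\bf Reduced equations.} We begin by choosing variables that stay finite in the infinite past:
\begin{equation*}
g=\eta+h,\qquad u^i=v^i,\qquad \rho=\eps^2e^{\sigma},\qquad P=-\eps e^{\phi},\qquad \chi=-\frac{\rho}{P}=\eps e^{\sigma-\phi}.
\end{equation*}
Instead of expressing $P$ through $\theta$, we express $\theta$ through $P$. With $\theta=\chi\Theta$, the formula for the total pressure becomes
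\begin{equation*}
(1+\chi p/\rho)\,\Theta=(1+p/\rho)\,\Gamma(\rho,\chi\Theta).
\end{equation*}
The implicit function theorem gives a smooth solution $\Theta(\chi,\rho)$ near the origin, with $\Theta(0,0)=2\kappa$. For the law (\ref{law}) it is defined for all $0\leq\chi<1$ by
\begin{equation}
\Theta=\frac{2\kappa}{1-\chi+\gamma\chi}. \label{Theta}
\end{equation}

The normalisation of $u$ determines $u^0$ as a function of $(h,v)$. The three vectors $J_i^\mu=\partial u^\mu/\partial v^i$ have components
\begin{equation*}
J_i^j=\delta_i^j,\qquad J_i^0=-u_i/u_0 .
\end{equation*}
They span the space orthogonal to $u$, so $M_{ij}=g_{\mu\nu}J_i^\mu J_j^\nu$ is positive definite. In wave coordinates the field equations are
\begin{align}
-g^{\alpha\beta}\partial_\alpha\partial_\beta h_{\mu\nu}+Q_{\mu\nu}&=-\eps e^\phi\big[2(1-\chi)u_\mu u_\nu-(1+\chi)g_{\mu\nu}\big], \label{r1}\\
(1-\chi)\big(M_{ij}u^\mu\partial_\mu v^j+\ell_i\big)+J_i^\mu\partial_\mu\phi+\kappa J_i^0&=0, \label{r2}\\
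J_i^\mu\partial_\mu v^i+\ell-\chi\Theta&=0, \label{r3}\\
u^\mu\partial_\mu\sigma+2\kappa u^0-(1-\chi)\Theta&=0. \label{r4}
\end{align}
Here $Q_{\mu\nu}$ is quadratic in $\partial h$, and $\ell_i,\ell$ are linear in $\partial h$, all with coefficients smooth in $(h,v)$. Eq.~(\ref{r1}) is the trace reversed Einstein equation with the term $\nabla_{(\mu}C_{\nu)}$ removed from the Ricci tensor, where $C^\mu=-\Box_gx^\mu$. Eq.~(\ref{r2}) is the Euler equation contracted with $J_i^\mu$ and divided by $P$. Eq.~(\ref{r3}) says that $\nabla_\mu u^\mu=\chi\Theta$, and eq.~(\ref{r4}) is energy conservation.

We shall use one fact about wave equations. Let $g=\eta+O(\eps)$ and $m\geq1$. Then a linear system
\begin{equation}
g^{\alpha\beta}\partial_\alpha\partial_\beta y+O(\eps)\,\partial y+O(\eps)\,y=O(\eps^m) \label{wave}
\end{equation}
has exactly one solution that is $O_1(\eps)$, and this solution is $O(\eps^m)$, with the loss of a fixed number of derivatives. Indeed, the energy $I=\int(-g^{00}|\partial_ty|^2+g^{ij}\partial_iy\cdot\partial_jy+\kappa^2|y|^2)\,d^3x$ satisfies
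\begin{equation*}
\frac{d\sqrt I}{dt}\leq\Big(\frac\kappa2+C\eps\Big)\sqrt I+C\eps^m .
\end{equation*}
Since $\kappa/2<\kappa$, this inequality can be integrated from $t=-\infty$, which gives uniqueness and the bound. Existence follows by imposing zero data at $t_0$ and letting $t_0\to-\infty$. Higher derivatives are estimated by differentiating the equation.

It follows that no constraints have to be solved. Suppose that eqs.~(\ref{r1})--(\ref{r4}) hold with $h=O_4(\eps)$. The energy-momentum tensor is then conserved, and the Bianchi identity gives $\Box_gC_\nu+R_\nu{}^\mu C_\mu=0$. This has the form (\ref{wave}) with zero source, and $C^\mu=O_1(\eps)$. Hence $C^\mu=0$, and eqs.~(\ref{e1}, \ref{e2}) hold.

\medskip
\noindent{\bf The formal solution.} Let $E=\mathrm{diag}(-3,1,1,1)$. Expanding eqs.~(\ref{r1})--(\ref{r4}) about $\eps=h=v=0$ gives
\begin{align}
(\partial_t^2-\Delta)h_{\mu\nu}-\eps e^\phi E_{\mu\nu}&=\cdots, \label{l1}\\
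(\partial_t+\kappa)(v^i+h_{0i})+\partial_i\big(\phi-\tfrac12h_{00}\big)&=\cdots, \label{l2}\\
\partial_iv^i+\tfrac12\partial_th_{ii}-2\kappa\eps e^{\sigma-\phi}&=\cdots, \label{l3}\\
\partial_t\sigma+v^i\partial_i\sigma+\kappa h_{00}+2\kappa-(1-\chi)\Theta&=\cdots. \label{l4}
\end{align}
The dots stand for terms that are at least quadratic in $\eps$, $\partial_t\phi$, $\partial_t\sigma$, and $h$, $v$ and their derivatives. Their coefficients are smooth functions of $\sigma$ and $\phi$. The quantity $\partial_t\phi$ occurs only in eq.~(\ref{l2}). We look for series
\begin{equation*}
(h,v)=\sum_{m\geq1}\eps^m(h_m,v_m),\qquad (\sigma,\phi)=\sum_{m\geq0}\eps^m(\sigma_m,\phi_m),\qquad \sigma_0=\ln f,
\end{equation*}
whose coefficients are functions on the torus.

At order $\eps^0$, eq.~(\ref{l4}) holds identically, and eq.~(\ref{l2}) says that $e^{\phi_0}$ is a constant $P_0$. Thus $\theta_0=2\kappa f/P_0$. At order $\eps$, eqs.~(\ref{l1})--(\ref{l3}) give
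\begin{equation*}
h_1=\frac{P_0}{\kappa^2}E,\qquad 2\kappa v_1=-\nabla\phi_1,\qquad \partial_iv_1^i=\theta_0-\frac{3P_0}{2\kappa}.
\end{equation*}
The last equation must have zero average. Therefore
\begin{equation}
P_0=2\kappa\sqrt{\frac{\av f}{3}},\qquad \theta_0=f\sqrt{\frac{3}{\av f}},\qquad v_1=\nabla\Delta^{-1}\big(\theta_0-\av{\theta_0}\big). \label{lead}
\end{equation}
Eq.~(\ref{l4}) then gives $\sigma_1$. Only the constant $c_1=\av{\phi_1}$ is still free.

In general the constant $c_m=\av{\phi_m}$ first affects the equations at order $\eps^{m+1}$. Let $m\geq2$, and suppose that all coefficients of index below $m$ are known except $c_{m-1}$. At order $\eps^m$, eqs.~(\ref{l1}, \ref{l3}) read
\begin{align}
(m^2\kappa^2-\Delta)h_m-P_0c_{m-1}E&=\text{known}, \label{m1}\\
\partial_iv_m^i+\tfrac12m\kappa\,(h_m)_{ii}+\theta_0c_{m-1}&=\text{known}. \label{m2}
\end{align}
We average both, eliminate $\av{(h_m)_{ii}}$ and use $\av{\theta_0}=3P_0/2\kappa$. The result is
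\begin{equation*}
\Big(1+\frac1m\Big)\av{\theta_0}\,c_{m-1}=\text{known},
\end{equation*}
which fixes $c_{m-1}$. Eq.~(\ref{m1}) now gives $h_m$. Eq.~(\ref{l2}) gives $(m+1)\kappa v_m+\nabla\phi_m=\text{known}$, and this turns eq.~(\ref{m2}) into a Poisson equation for $\phi_m$. Its source has zero average by the choice of $c_{m-1}$. We thus obtain $\phi_m-c_m$ and $v_m$. Finally, eq.~(\ref{l4}) gives $m\kappa\sigma_m=\text{known}$.

The series therefore exists and is unique. Its coefficients depend continuously on $f$ in the $C^\infty$ topology. Its truncation $U_N[f]$ at order $N$ satisfies the reduced equations up to $O(\eps^{N+1})$. We shall not need the series to converge.

\medskip
\noindent{\bf Existence.} Following \cite{fm}, we introduce $w_\alpha=\partial_\alpha h$ as new unknowns. The left hand side of eq.~(\ref{r1}) becomes $-g^{00}\partial_tw_0-2g^{0i}\partial_iw_0-g^{ij}\partial_iw_j+Q$, and we add the equations
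\begin{equation*}
\partial_th=w_0,\qquad g^{ij}(\partial_tw_j-\partial_jw_0)=0 .
\end{equation*}
They imply that $w_j-\partial_jh$ is independent of $t$, so it vanishes for solutions that decay in the past. We replace $\partial h$ by $w$ in $Q$, $\ell_i$ and $\ell$. Put $Z=(h,w)$, $V=(v,\sigma)$ and $U=(Z,V,\phi)$, and regard eq.~(\ref{r3}) as the equation for $\phi$. The system takes the form
\begin{equation}
\cE(U):=\cA^\mu(\eps,U)\,\partial_\mu U+{\cal G}(\eps,U)=0. \label{sys}
\end{equation}

The matrices $\cA^\mu$ are symmetric, and they do not couple $Z$ to $(V,\phi)$. The only nonzero entries in their $\phi$ row and column are the $J_i^\mu$, which link $\phi$ to $v^i$. We call $(\eps,U)$ admissible if $g^{00}<0$, $g^{ij}$ is positive definite, $\chi<1$ and $\Theta$ is defined. For admissible values the block $\cA^0_Y$ acting on $Y=(Z,V)$ is positive definite. The full matrix $\cA^0$ is not, because its $\phi\phi$ entry vanishes.

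By an approximate solution we mean an admissible $U_a$ which is smooth in $(\eps,x)$ up to $\eps=0$ and has $Z=v=0$ there. The linearisation of (\ref{sys}) about $U_a$ is $\cA^\mu\partial_\mu+\cB$. In the blocks $(Z,V,\phi)$ one has
\begin{equation}
\cB=\begin{pmatrix} *&\eps\,*&\eps\,*\\ *&*&\eps\,*\\ *&\eps\,*&\eps\, b\end{pmatrix},\qquad b=e^{\sigma-\phi}\,\frac{\partial(\chi\Theta)}{\partial\chi}, \label{B}
\end{equation}
where each $*$ is smooth in $(\eps,x)$. To check this, note three things. The fluid variables enter eq.~(\ref{r1}) only through a term proportional to $\eps$. In the other equations, undifferentiated $\phi$ enters only through $\chi$. Lastly, the $V$ derivatives of eq.~(\ref{r3}) are proportional to $\partial_tv$, $w$ or $\chi$, all of which are $O(\eps)$.

For $U_a=U_N[f]$ we have $b=\theta_0>0$ at $\eps=0$. This sign makes up for the missing entry of $\cA^0$, as the following lemma shows. It is proved in the appendix. All Sobolev norms are taken over both time and space.

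\begin{lemma}
Let $l\geq4$ and $T<T'$. Let $\omega(t)$ be smooth, with $0\leq\omega\leq1$, $\omega=1$ for $t\leq T$, and $\omega=0$ near and beyond $T'$. Let $U_a$ be an approximate solution on $t\leq T'$. Suppose that $K\geq1$ bounds $e^{\kappa T'}$ and the derivatives of order at most $l+1$ of $\omega$, $\cA^\mu$, $b$ and the entries $*$ in (\ref{B}). Suppose also that $b\geq1/K$ and $\cA_Y^0\geq1/K$.

Then there is a number $\lambda\geq4\kappa$, depending only on $K,l,\kappa$, with the following property. If
\begin{equation}
|\partial^IJ_i^0|\leq\eps^{1/2}/\lambda\quad\text{for }|I|\leq l+1, \label{tilt}
\end{equation}
and if $\varrho=\|e^{-\lambda t}\eps^{-1/2}\cE(U_a)\|_{H^l(t<T')}$ is small enough, then eq.~(\ref{sys}) has a solution on $t<T$ with
\begin{equation*}
\|e^{-\lambda t}\eps^{1/2}(U-U_a)\|_{H^l(t<T)}\leq C'\varrho .
\end{equation*}
The constant $C'$ and the threshold for $\varrho$ depend only on $K,l,\kappa$, the $C^{l+1}$ norm of $U_a$, and a compact admissible set containing its values.
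\end{lemma}

To prove Theorem 1(i), take $l=k+3$, $U_a=U_N[f]$ and $T'=T+1$, and let $\omega$ be a translate of a fixed function. At $\eps=0$ the quantities bounded by $K$ involve only the coefficients of index $0$ and $1$. We can therefore fix $K$, and with it $\lambda$, before choosing $N$. The bounds then hold for any given $N$ once $T$ is sufficiently negative.

Now choose $N$ with $N\kappa>\lambda$. Since $\cE(U_a)=O(\eps^{N+1})$, we have $\varrho\to0$ as $T\to-\infty$. Since $J_i^0=O(\eps)$, condition (\ref{tilt}) also holds for sufficiently negative $T$. The lemma and the Sobolev embedding give a solution
\begin{equation}
U=U_N[f]+O_k(\eps^3), \label{close}
\end{equation}
which is emergent of class $k$ with profile $f$.

Along a causal geodesic with affine parameter $q$ we have $|dx/dq|\leq C|dt/dq|$, and the Christoffel symbols are $O(\eps)$. The geodesic equation then gives
\begin{equation*}
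\Big|\frac{d}{dt}\ln\Big|\frac{dt}{dq}\Big|\,\Big|\leq C\eps .
\end{equation*}
So $|dt/dq|$ is bounded above and away from zero towards the past. As the torus is compact, the geodesic reaches $t=-\infty$, and it needs infinite affine length to do so. This proves (i).

\medskip
\noindent{\bf Uniqueness.} We next prove Theorem 1(ii). Each step below costs a fixed number of derivatives, and for given $N$ there are finitely many steps.

Take any emergent solution with profile $f$. By (\ref{wave}), the equation $\Box_g\xi^\mu=-\Box_gx^\mu$ has a solution $\xi^\mu=O(\eps)$. At early times $x^\mu+\xi^\mu$ are wave coordinates, and (\ref{def}) holds in them with the same $f$ and $\theta_0$. The formula for $P$ gives $e^\phi=2\kappa f/\theta_0+O(\eps)$, and eqs.~(\ref{r1})--(\ref{r4}) hold.

Eq.~(\ref{l2}) shows that the limit of $e^\phi$ is a constant $P_0$. Eqs.~(\ref{l1}) and (\ref{wave}) give $h=\eps P_0E/\kappa^2+O(\eps^2)$. The average of eq.~(\ref{l3}) then shows that $P_0$ has the value (\ref{lead}). Hence the differences $\delta h,\delta v,\delta\sigma,\delta\phi$ between the solution and $U_{N+2}[f]$ are $O(\eps)$.

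Suppose that they are $O(\eps^m)$, with $1\leq m\leq N$. The differences of the dotted terms are then $O(\eps^{m+1})$. Eqs.~(\ref{l1}) and (\ref{wave}) give $\delta h=O(\eps^{m+1})$, and eqs.~(\ref{l2}, \ref{l3}) become
\begin{equation*}
(\partial_t+\kappa)\delta v+\nabla\delta\phi=O(\eps^{m+1}),\qquad \partial_i\delta v^i=O(\eps^{m+1}).
\end{equation*}
Taking the divergence of the first gives $\Delta\delta\phi=O(\eps^{m+1})$. Thus $\delta\phi=c(t)+O(\eps^{m+1})$, where $c=\av{\delta\phi}$. Integrating the first equation from $t=-\infty$ gives $\delta v=O(\eps^{m+1})$. In the same way eq.~(\ref{l4}) gives $\delta\sigma=O(\eps^{m+1})$.

With these improvements, the differences of the dotted terms in eqs.~(\ref{l1}, \ref{l3}) are $O(\eps^{m+2})$. For $y=\av{\partial_t\delta h_{ii}}$, the averages of these two equations are
\begin{equation*}
\frac{dy}{dt}=3P_0\,\eps c+O(\eps^{m+2}),\qquad \frac y2+\av{\theta_0}\,\eps c=O(\eps^{m+2}).
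\end{equation*}
Eliminating $c$ gives $dy/dt+\kappa y=O(\eps^{m+2})$. Hence $y=O(\eps^{m+2})$ and $c=O(\eps^{m+1})$. All four differences are now $O(\eps^{m+1})$, and induction on $m$ completes the proof of Theorem 1.

\medskip
\noindent{\bf The inflationary stage.} We turn to Theorem 2. For the solution (\ref{frw}), the comoving coordinates and the time
\begin{equation*}
t=\tau+\int_{-\infty}^\tau(a^{-3}-1)\,d\tau'
\end{equation*}
are wave coordinates. The quantity $\eps$ is a smooth invertible function of $e^{\kappa\tau}$, including at zero. So (\ref{frw}) defines an exact solution $U_*$ of (\ref{sys}) which is smooth in $\eps$. By uniqueness of the formal solution, its Taylor series is the series for $f=1$.

This solution has $J_i^0=0$. It also has $0<\chi<1$, because $\rho+P=-2\dot H<0$, and $b>0$ by eq.~(\ref{Theta}). Let $T$ and $T'$ correspond to $\tau_1$ and $\tau_1+1$, and let $l=k+3$. Choose $K$ so that $U_*$ satisfies the bounds of the lemma with $K/2$ in place of $K$. This fixes $\lambda$. Take $N\kappa>\lambda$ and
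\begin{equation*}
U_a=U_*+U_N[f]-U_N[1].
\end{equation*}

For $f$ close to $1$ this is an approximate solution obeying the bounds with $K$. The residual $\cE(U_a)$ is smooth in $(\eps,x)$ and depends continuously on $f$. It is $O(\eps^{N+1})$ for every such $f$, and it vanishes identically for $f=1$. By Taylor's formula, $\eps^{-N-1}\cE(U_a)\to0$ with all derivatives as $f\to1$. Likewise $\eps^{-1}J_i^0\to0$. The lemma therefore gives an emergent solution with profile $f$ on $t<T$, and $U\to U_*$ in $C^k$, uniformly on $t<T$, as $f\to1$.

Since $\theta/\eps=e^{\sigma-\phi}\Theta$, the quantities $\theta/\eps$ and $\dot\theta/\eps$ converge uniformly to their values for $U_*$. Those values are bounded below by positive constants, so $\theta>0$ and $\dot\theta>0$ for $f$ near $1$. The local scale factor $L$, defined by $\dot L/L=\theta/3$, then accelerates, because $\ddot L/L=\dot\theta/3+\theta^2/9$. The number of e-folds along a flow line is $\int_{-\infty}^T\theta\,dt/(3u^0)$, which tends uniformly to $\ln a(\tau_1)$. This proves Theorem 2.

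\medskip
\noindent{\bf Geometry of the solutions.} The profile is not a coordinate effect. Since $\rho+P\neq0$, the Einstein tensor determines $\rho$, $P$ and $u$. Each flow line has a limit point on $\mathbb{T}^3$ as $t\to-\infty$, and we use this point as its label. Along the flow lines the projected metric $g_{\mu\nu}+u_\mu u_\nu$ tends to the flat metric, and by (\ref{lead})
\begin{equation*}
\frac{4\kappa^2\rho}{3P^2}\longrightarrow\frac{f}{\av f}.
\end{equation*}
The flat torus together with the function $f/\av f$ is therefore an invariant of the spacetime. A constant factor in $f$ only shifts the origin of time.

A Killing vector commutes with $u$, so it projects to a translation of the limiting torus which preserves $f$. Suppose that $f$ has no continuous translation symmetry, as is generically the case. The projection then vanishes, and the Killing vector is parallel to $u$. It also annihilates $\rho$, while $\dot\rho>0$, so it is zero. Thus the generic solution has no Killing vector.

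From eqs.~(\ref{lead}, \ref{close}), the shear of the fluid is
\begin{equation*}
\Sigma_{ij}=\eps\big(\partial_i\partial_j\Delta^{-1}-\tfrac13\delta_{ij}\big)\big(\theta_0-\av{\theta_0}\big)+O(\eps^2),
\end{equation*}
and Parseval's identity gives
\begin{equation}
\lim_{t\to-\infty}\frac{\av{\Sigma_{ij}\Sigma^{ij}}}{\av{\theta}^2}=\frac23\Big\langle\Big(\frac{f}{\av f}-1\Big)^2\Big\rangle .
\end{equation}
The shear stays comparable to the expansion all the way back. This is compatible with the Bianchi I obstruction, because the leading shear tensor has zero spatial average.

The fluid also rotates. Let $\Omega$ be the part of $du$ orthogonal to $u$, and $D$ the projected gradient. The exterior derivative of the Euler equation gives
\begin{equation*}
{\cal L}_u\Omega+\frac{\dot P}{\rho+P}\,\Omega=\frac{D\rho\wedge DP}{(\rho+P)^2}.
\end{equation*}
To leading order $D\rho=\eps^2\nabla f$ and $DP=\eps^2\kappa P_0v_1$, so that
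\begin{equation}
\Omega_{ij}=\frac{\eps^2}{3P_0}\big(v_1^j\,\partial_if-v_1^i\,\partial_jf\big)+O(\eps^3).
\end{equation}
This is nonzero, for instance, for $f=1+\frac14(\cos x^1+\cos2x^2)$. Such a solution has no slicing orthogonal to the flow. By Theorem 1(ii), neither the vorticity nor the gravitational waves carry free data of their own at any order in $\eps$.

\medskip
\noindent{\bf The nonlinear EOS.} We finally compare with the other model of \cite{gsm}, in which $p=A\rho-B\rho^{1/2}$ and $\Gamma=\beta\theta$, with $B>0$ and constant $\beta<1$. It does not satisfy (\ref{hyp}). Its FRW scale factor coincides with (\ref{frw}) when $\alpha=\beta$ and $\zeta=B(1-\beta)/[\sqrt3(1+A)]$. A duality of this kind is discussed in \cite{ghosh}. The total pressure, however, is now a function of $\rho$ alone:
\begin{equation*}
P=-(1-\beta)B\rho^{1/2}+O(\rho).
\end{equation*}
Suppose that a solution has the behaviour (\ref{def}) for some $\kappa>0$. In the Euler equation the inertial term is $O(\eps^2)$, while $D_iP=-\eps(1-\beta)B\,\partial_if^{1/2}+O(\eps^2)$. Hence $f$ is constant.

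The two models thus differ once homogeneity is dropped. In both, the pressure must become uniform in the static past. Under the assumption (\ref{hyp}) it behaves as $-2\kappa\rho/\theta$, so denser regions can keep it uniform by expanding faster. The nonlinear EOS does not have this freedom.

\section{Conclusions}

We have extended the emergent universes of \cite{chakraborty,gsm} from FRW spacetime to spacetimes with no symmetry, and from particular creation laws to all those satisfying (\ref{hyp}). Any smooth positive density profile can be prescribed in the infinite past. The resulting solution of the nonlinear field equations is asymptotically static and past complete, and in general it has shear and vorticity. Within the class (\ref{def}) the profile is the only free datum, to all orders in $e^{\kappa t}$. For the linear creation law, profiles close to a constant lead to arbitrarily long inflation. The nonlinear EOS with the same FRW history allows no density contrast in the infinite past.

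These results have definite limits. The solutions have any prescribed finite differentiability, and the time $T$ in Theorem 1 may depend on it. Uniqueness is proved to all orders in $e^{\kappa t}$, not exactly. Theorem 2 reaches any finite time, and we have not proved future completeness. As in the FRW solutions, the total pressure violates the null energy condition. The underlying theory is of first order, and we make no claim that its initial value problem is well posed. It would be worthwhile to find out whether the solutions with small contrast last for ever and approach de Sitter space.

\section*{Appendix}

Here we prove Lemma 1. We extend the system to all times, show that it is coercive in a weighted norm, and solve it by a Galerkin approximation. Constants $C$ depend only on $K,l,\kappa$. Constants $C'$ may depend on all the quantities listed at the end of the lemma.

\medskip
\noindent{\bf Rescaling and extension.} Write
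\begin{equation*}
U=U_a+\cS W,\qquad \cS=e^{\lambda t}\,\mathrm{diag}(\eps^{1/2},1,1),
\end{equation*}
in the blocks $(Z,V,\phi)$. We split $W=(Y,\varphi)$, where $Y$ collects the first two blocks. The matrix $\cS$ commutes with the $\cA^\mu$, and
\begin{equation*}
\cS^{-1}\cE(U_a+\cS W)=F+\cK W+{\cal P}W+R(W).
\end{equation*}
Here $F=\cS^{-1}\cE(U_a)$, and $R$ is at least quadratic in $W$.

The operator $\cK$ consists of the gradient of $\varphi$ in the velocity rows and the divergence of the velocity in the last row. It comes from $J_i^j=\delta_i^j$, so it has constant coefficients and is antisymmetric. By (\ref{B}), the rest of the linear part is
\begin{equation*}
{\cal P}W=\begin{pmatrix}\cA_Y^\mu\partial_\mu Y+\lambda\cA_Y^0Y+j(\partial_t+\lambda)\varphi+\cB_1Y+\eps^{1/2}\cB_2\varphi\\[2pt] j^{T}(\partial_t+\lambda)Y+\eps^{1/2}\cB_3Y+\eps b\varphi\end{pmatrix}.
\end{equation*}
The column $j$ has the entries $J_i^0$ in the velocity rows and zeros elsewhere. The matrices $\cB_1,\cB_2,\cB_3$ do not depend on $\lambda$, and their derivatives up to order $l+1$ are bounded by $C$. The factor $\eps^{1/2}$ in $\cS$ is chosen so that both off-diagonal terms carry a factor $\eps^{1/2}$.

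On all of $\mathbb{R}\times\mathbb{T}^3$ we now define
\begin{equation*}
\cN(W)=\cK W+\omega\,[F+{\cal P}W+R(W)]+(1-\omega)\,(\lambda Y,\ \eps\varphi).
\end{equation*}
A zero of $\cN$ gives a solution of eq.~(\ref{sys}) on $t<T$.

\medskip
\noindent{\bf The linear estimate.} For $0<s\leq1$ put $\Lambda=[1-s^2(\partial_t^2+\Delta)]^l$. For compactly supported $\Psi$ define
\begin{equation*}
(W,\Psi)_l=\int W\cdot\Lambda\Psi=\sum_{|I|\leq l}c_Is^{2|I|}\int\partial^IW\cdot\partial^I\Psi ,
\end{equation*}
where the $c_I>0$ are multinomial coefficients. Set
\begin{equation*}
y^2=\sum_{|I|\leq l}c_Is^{2|I|}\int|\partial^IY|^2,\qquad z^2=\sum_{|I|\leq l}c_Is^{2|I|}\int\eps\,|\partial^I\varphi|^2,\qquad r^2=y^2+z^2 .
\end{equation*}
Let $W$ be smooth with compact support. The linear terms contribute to $(\cN(W),W)_l$ as follows.

\begin{enumerate}
\item The term $\cK W$ contributes zero.

\item The terms $\lambda[\omega\cA_Y^0+1-\omega]Y$ and $\eps[\omega b+1-\omega]\varphi$ contribute at least $(1/K-Cs)(\lambda y^2+z^2)$. Both brackets are at least $1/K$. Whenever a derivative falls on a coefficient, one factor $s$ is left over.

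\item The terms $\omega\cA_Y^\mu\partial_\mu Y$ and $\omega\cB_1Y$ contribute at most $Cy^2$ in absolute value. The part with $|I|+1$ derivatives on $Y$ is integrated by parts, using the symmetry of $\cA_Y^\mu$. All other parts have at most $|I|$ derivatives on $Y$.

\item The terms with $\cB_2$ and $\cB_3$ contribute at most $Cyz$ in absolute value.

\item The terms with $j$ also contribute at most $Cyz$ in absolute value. Their highest derivatives combine into $\omega\,j^T\partial_t(\partial^IY\,\partial^I\varphi)$, which is integrated by parts. Every resulting term is a product of derivatives of $Y$ and $\varphi$ of order at most $|I|$. Its coefficient is bounded by $C\eps^{1/2}$, because (\ref{tilt}) absorbs the factor $\lambda$. (We take $\lambda\geq1$.)
\end{enumerate}

Fix $s\leq\min\{1,1/\kappa\}$ so small that $Cs\leq1/(2K)$. The sum of these contributions is at least
\begin{equation*}
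\Big(\frac{\lambda}{2K}-C\Big)y^2+\frac{z^2}{2K}-Cyz\ \geq\ \Big(\frac{\lambda}{2K}-C-KC^2\Big)y^2+\frac{z^2}{4K}.
\end{equation*}
Now fix $\lambda\geq\max\{1,4\kappa\}$ so large that this is at least $r^2/(4K)$. Both choices depend only on $K,l,\kappa$.

\medskip
\noindent{\bf The nonlinear estimate.} On $t<T'$ we have $\|\eps^{1/2}W\|_{H^l}\leq C'r$. Since $l\geq4$, the space $H^l$ is an algebra and embeds in $C^1$. For small $r$ it follows that $U=U_a+\cS W$ is admissible. The nonlinear part has the form
\begin{equation*}
R(W)=[\cA^\mu(U)-\cA^\mu(U_a)]\,\partial_\mu W+R_0(W),
\end{equation*}
where $R_0$ contains no derivatives of $W$ and vanishes to second order at $W=0$.

The bracket contains one factor $\cS W$, of size $e^{\lambda t}\eps^{-1/2}r$. The remainder $R_0$ is at worst of size $\cS^{-1}(\cS W)^2$, that is $e^{\lambda t}\eps^{-3/2}r^2$. Because $e^{\lambda t}\eps^{-2}$ is bounded on $t<T'$, the Moser inequalities for products and compositions \cite{taylor} give
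\begin{equation*}
\big\|\eps^{-1}\omega\,[\cA^\mu(U)-\cA^\mu(U_a)]\big\|_{H^l}\leq C'r,\qquad \big\|\eps^{-1/2}\omega R_0\big\|_{H^l}\leq C'r^2 .
\end{equation*}
The bracket is symmetric, so its highest order term can again be integrated by parts. The other terms are bounded with the commutator inequality \cite{taylor}
\begin{equation*}
\|[\partial^I,q]\,\partial X\|_{L^2}\leq C\|q\|_{H^l}\|X\|_{H^l},\qquad |I|\leq l .
\end{equation*}
The weight $\eps^{-1}$ on the bracket pays for the two factors $\eps^{-1/2}$ in $W$. Hence $|(\omega R(W),W)_l|\leq C'r^3$. Also $|(\omega F,W)_l|\leq C'\varrho r$. Altogether,
\begin{equation*}
(\cN(W),W)_l\geq\frac{r^2}{4K}-C'r^3-C'\varrho r .
\end{equation*}
If $\varrho=0$ there is nothing to prove. Otherwise, for small $\varrho$, the right hand side is positive on the sphere $r=r_*:=8KC'\varrho$.

\medskip
\noindent{\bf Passage to the limit.} Choose increasing finite dimensional spaces $X_n$ of test functions whose union is dense in $C_c^\infty$. A continuous vector field on a finite dimensional ball which points outwards on the boundary has a zero, by Brouwer's theorem. So there is $W_n\in X_n$ with $r(W_n)\leq r_*$ and
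\begin{equation*}
\int\cN(W_n)\cdot\Lambda\Psi=0\qquad\text{for all }\Psi\in X_n .
\end{equation*}
A subsequence converges weakly in the norm $r$, and in $C^1$ on compact sets, to a limit $W$ with $r(W)\leq r_*$. Then $\cN(W_n)\to\cN(W)$ locally uniformly, so $\Lambda\cN(W)=0$ as a distribution.

Each spatial Fourier coefficient of $\cN(W)$ is therefore a combination of functions $t^de^{\pm\nu t}$ with $\nu\geq1/s\geq\kappa$. On the other hand, the bound on $r(W)$ shows that $e^{-\kappa|t|/2}\cN(W)$ is square integrable. No nonzero combination of those functions has this property. Hence $\cN(W)=0$, and $r(W)\leq r_*$ gives the estimate stated in the lemma.

\end{document}
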